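# Near-Optimal Local Decision Rules for Multistage Linear Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For multistage linear problems with $q$ constraints and independent right-hand side uncertainty, we determine how much simple decision rules lose against fully adaptive policies. Once the uncertainty is scaled down by a factor of order $\log q$, a separable rule matches the cost of any feasible policy while satisfying the constraints in the sense of superquantiles. For sub-Gaussian uncertainty the rule is affine. The factor is optimal and, given $q$, does not depend on the horizon, the number of variables, or the conditioning of the problem. Rules with interactions of order $O(\varepsilon^{-1}\log q)$ require only a scaling by $1-\varepsilon$, which yields a quasi-polynomial-time approximation scheme for any horizon. Some scaling is unavoidable: we prove that multistage stochastic linear programs with fixed recourse and stagewise independent right-hand sides are PSPACE-hard, even to approximate.

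## 1 Introduction

A decision rule replaces an optimal policy, which may be impossible to compute or even to write down, by a formula that can be inspected. Usually the formula is affine in the uncertain parameters, or a sum of terms that each involve one of them. Such rules go back to [9] and are among the few tools that scale to many stages and many state variables; see the survey [15]. The basic question about them is what their simplicity costs.

This paper answers the question for linear problems with independent right-hand side uncertainty. We start from the framework of Royset and Lejeune [29], where constraints are imposed through risk measures and guarantees are local. Their nonasymptotic bound grows with the diameter of the parameter set, excludes parameter-dependent constraints, and is no better for a flexible rule than for a constant one. We keep risk measures and locality, but ask for more: by what factor must the uncertainty shrink before a simple rule does as well as the *best policy* did under the original uncertainty? Such factors are a customary measure of conservativeness in robust optimization [3].

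Let $\boldsymbol\xi=(\boldsymbol\xi_1,\dots,\boldsymbol\xi_r)$ consist of independent random vectors with mean zero, called *blocks*, which are revealed in order. Let $\psi_0,\psi_1,\dots,\psi_q$ be affine functions of $(\xi,x)$, where $x\in\mathbb R^n$. The *actual problem at level* $\sigma>0$ is
$$
\text{(AP)}(\sigma)\qquad \underset{\pi}{\text{minimize}}\ \ \mathcal R\big(\psi_0(\sigma\boldsymbol\xi,\pi(\boldsymbol\xi))\big)\quad\text{subject to}\quad \psi_k(\sigma\boldsymbol\xi,\pi(\boldsymbol\xi))\le 0,\quad k=1,\dots,q,
$$
where $\mathcal R$ is a risk measure and $\pi$ ranges over nonanticipative policies. With $\sigma=1$ and $\mathcal R=\mathbb E$, this is a standard multistage stochastic linear program.

Affine rules can be far from optimal [14]. They are nevertheless used because of their tractability [4, 31], as are separable [16] and polynomial rules [1, 6]. In stochastic programming their quality is typically assessed instance by instance through dual bounds [21]. Guarantees that hold in advance come mainly from robust optimization and rely on a covering structure. For two-stage problems with $m$ covering constraints, the gap of affine rules is of order $\sqrt m$ [5]. It is polylogarithmic for packing uncertainty sets and nonnegative recourse matrices [12], but can be unbounded without the sign condition [13]. Multistage robust bounds appear in [35].

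Among general methods, scenario trees grow exponentially with the horizon [31, 33], and cutting-plane methods have bounds exponential in the state dimension [22]. Nested-sampling schemes can be polynomial in the horizon but are exponential in the reciprocal accuracy [36]. Shapiro and Nemirovski [31] argued that multistage problems are intractable even at moderate accuracy. The hardness results we know concern very high accuracy [11, 18], probabilities that depend on decisions [11], or discrete decisions [17].

The table summarizes our guarantees for bounded blocks, when the reciprocal tolerances and the asymmetry of the supports are polynomial in $q$. Each rule matches the best policy at level 1, and $c,C$ are constants.

| Rule | Blocks | Level achieved | Limit in the worst instance |
|---|---|---|---|
| affine | sub-Gaussian | $c/\log q$ | $C/\log q$ |
| separable | arbitrary | $c/\log q$ | $C/\log q$ |
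| quadratic | random signs | $c/\sqrt{\log q}$ | $C/\sqrt{\log q}$ |
| order $O(\varepsilon^{-1}\log q)$ | arbitrary | $1-\varepsilon$ | order $\Omega(\log q)$ is needed |

No sign pattern, Slater point, or complete recourse is assumed. We also prove that the problem is PSPACE-hard to approximate at level 1, and even at level $1-1/(100r)$. As far as we know, these are the first logarithmic guarantees for decision rules in general multistage linear problems, and the first proof of PSPACE-hardness for the standard model.

The proofs borrow from other areas. Pisier's inequality [26] shows that passing from a vector-valued function to its linear part costs a logarithmic factor in any norm, and our affine bound is a one-sided, nonanticipative relative of it. We use the entropic form of the level-one inequality [19], an infinitesimal form of reverse hypercontractivity [24], and inequalities of Beckner [2] and Talagrand [34]. Slack functions of linear programs are approximated by functions of low order, for another purpose, in [8]. The hardness proof embeds the interactive proofs of [23, 30, 32] in a flow problem. The link between small verifiers and linear programs is classical [10].

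Section 2 sets up the model and the main tool. Section 3 derives the guarantees, and Section 4 shows their limits. Section 5 gives a training algorithm, and Section 6 concludes. Two longer proofs are in Section 7.

## 2 Framework

### 2.1 Policies, Rules, and Risk

Let $\Xi_j$ be the support of $\boldsymbol\xi_j$ and $\Xi=\Xi_1\times\dots\times\Xi_r$. Each variable $x_i$ has a *stage* $t(i)\in\{0,\dots,r\}$. A *policy* is a Borel mapping $\pi:\Xi\to\mathbb R^n$ whose $i$th component depends only on $\xi_1,\dots,\xi_{t(i)}$. It is *always feasible at level* $\sigma$ if $\psi_k(\sigma\xi,\pi(\xi))\le0$ for all $\xi\in\Xi$ and $k\ge1$. An equation counts as two constraints.

Autoregressive uncertainty is covered by taking the innovations as blocks. If all stages equal $r$, we obtain a parameterized problem as in [29]. Lower levels are easier: if $\pi$ is always feasible at level 1, then $\sigma\pi+(1-\sigma)\mathbb E\pi$ is always feasible at level $\sigma\le1$.

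A *decision rule of order* $d$ is a policy that is a sum of functions, each depending on at most $d$ blocks. Rules of order one are *separable*. If the blocks are random signs, that is, uniform on $\{-1,1\}$, then the rules of order $d$ are the polynomial policies of degree at most $d$.

We write $a_+=\max\{0,a\}$ and $a_-=\max\{0,-a\}$. For $\alpha\in[0,1)$, the superquantile of a bounded random variable is [28]
$$
\mathcal R_\alpha(\boldsymbol\eta)=\min_{\gamma\in\mathbb R}\Big\{\gamma+\frac{1}{1-\alpha}\mathbb E(\boldsymbol\eta-\gamma)_+\Big\}.\tag{2.1}
$$
Thus $\mathcal R_0=\mathbb E$. Superquantiles are monotone, convex, and positively homogeneous, and they commute with the addition of constants. Moreover, $\mathcal R_\alpha(\boldsymbol\eta)\le0$ implies $\operatorname{prob}\{\boldsymbol\eta>0\}\le1-\alpha$.

### 2.2 Almost Positive Operators

We simplify a policy by applying a linear operator to each component. Linearity preserves equations, so the issue is whether nonnegative slacks stay nonnegative.

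For $K\ge1$, call a block *$K$-sub-Gaussian* if $\mathbb E e^{\langle u,\boldsymbol\xi_j\rangle}\le \exp(K^2\operatorname{var}\langle u,\boldsymbol\xi_j\rangle/2)$ for all $u$. Random signs and centered uniform variables have $K=1$. Given $\ell\ge1$ and $\lambda>0$, we consider four cases:

- **(A)** Affine functions, $K$-sub-Gaussian blocks, and $\lambda\le1/(K^2\ell)$.
- **(B)** Separable functions, arbitrary blocks, and $\lambda\le1/(2\ell)$.
- **(C)** Functions of order two, random signs, and $\lambda\le1/\sqrt{2\ell}$.
- **(D)** Functions of order $d\ge1$, arbitrary blocks, and $\lambda\le e^{-\ell/(d+1)}$.

**2.1 Proposition** (almost positivity). *In each case there is a linear operator $\mathsf S$, from the bounded Borel functions on $\Xi$ to functions of the stated type, with these properties:*

*(a) $\mathsf S1=1$ and $\mathbb E\,\mathsf Sf=\mathbb Ef$. If $\Xi$ is bounded, then $\mathsf S\xi=\lambda\xi$ componentwise.*

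*(b) If $f$ depends only on $\xi_1,\dots,\xi_t$, then so does $\mathsf Sf$.*

*(c) If $0\le f\le M$, then $\mathbb E(\mathsf Sf)_-\le e^{-\ell}M$.*

**Proof.** We use the orthogonal decomposition $f=\sum_{J\subset\{1,\dots,r\}}f_J$, where
$$
f_J=\sum_{I\subset J}(-1)^{|J\setminus I|}\,\mathbb E[f\mid \xi_I];
$$
see [25, Chapter 8]. In cases (B)–(D), with $d$ the stated order, set $\mathsf Sf=\sum_{|J|\le d}\lambda^{|J|}f_J$. In case (A), let $\Sigma^+$ be the pseudo-inverse of the block-diagonal covariance matrix of $\boldsymbol\xi$, put $\zeta=(\Sigma^+)^{1/2}\xi$, and set
$$
\mathsf Sf=\mathbb Ef+\lambda\big\langle\mathbb E[f\boldsymbol\zeta],\zeta\big\rangle.
$$
Properties (a) and (b) follow from independence. For (c) we may assume $M=1$.

In case (D), the function $T_\lambda f=\sum_J\lambda^{|J|}f_J$ is the expected value of $f$ after each block is resampled with probability $1-\lambda$. It is therefore nonnegative, and orthogonality gives
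$$
\mathbb E(\mathsf Sf)_-\le\|T_\lambda f-\mathsf Sf\|_{L^2}\le\lambda^{d+1}\le e^{-\ell}.
$$

In the other cases, let $g$ be the indicator of $\{\mathsf Sf<0\}$, so that $\mathbb E(\mathsf Sf)_-=-\mathbb E[g\,\mathsf Sf]$. Put $a=\mathbb Ef$, $b=\mathbb Eg$, and $p=ab$. The claim is trivial if $p=0$. Otherwise it suffices to prove
$$
\mathbb E[g\,\mathsf Sf]\ge c\,p\Big(1-\frac{\ln(1/p)}{\ell}\Big)\quad\text{with }c\in\{1/2,1\},\tag{2.2}
$$
because the minimum of the right-hand side over $p>0$ is $-c\,e^{-\ell-1}/\ell$.

For $\phi\ge0$ with $\mathbb E\phi=1$, let $\operatorname{Ent}\phi=\mathbb E[\phi\ln\phi]$. Note that $\operatorname{Ent}(f/a)\le\ln(1/a)$ and $\operatorname{Ent}(g/b)\le\ln(1/b)$.

*Case (A).* The variational formula for entropy gives
$$
\mathbb E[\phi\langle u,\boldsymbol\zeta\rangle]\le\operatorname{Ent}\phi+\ln\mathbb Ee^{\langle u,\boldsymbol\zeta\rangle}\le\operatorname{Ent}\phi+K^2\|u\|_2^2/2.
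$$
Taking $u=\mathbb E[\phi\boldsymbol\zeta]/K^2$, we obtain
$$
\big\|\mathbb E[\phi\boldsymbol\zeta]\big\|_2\le K\sqrt{2\operatorname{Ent}\phi}.\tag{2.3}
$$
Hence
$$
\mathbb E[g\,\mathsf Sf]=p+\lambda\big\langle\mathbb E[f\boldsymbol\zeta],\mathbb E[g\boldsymbol\zeta]\big\rangle\ge p-2\lambda K^2p\sqrt{\ln(1/a)\ln(1/b)}\ge p-\lambda K^2p\ln(1/p),
$$
which implies (2.2).

*Case (B).* Let $\phi_j=\mathbb E[f\mid\xi_j]/a$ and $\chi_j=\mathbb E[g\mid\xi_j]/b$. Then
$$
\mathbb E[g\,\mathsf Sf]=p\Big(1+\lambda\sum_j\big(\mathbb E[\phi_j\chi_j]-1\big)\Big).
$$
For $w\ge0$ we have $w\ge2\sqrt w-1$ and $(\sqrt w-1)^2\le w\ln w-w+1$. Therefore
$$
\begin{aligned}
1-\mathbb E[\phi_j\chi_j]&\le\mathbb E\big(\sqrt{\phi_j}-\sqrt{\chi_j}\big)^2\\
&\le2\mathbb E\big(\sqrt{\phi_j}-1\big)^2+2\mathbb E\big(\sqrt{\chi_j}-1\big)^2\le2\operatorname{Ent}\phi_j+2\operatorname{Ent}\chi_j.
\end{aligned}
$$
Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Thus $\sum_j\operatorname{Ent}\phi_j\le\ln(1/a)$ and $\sum_j\operatorname{Ent}\chi_j\le\ln(1/b)$, and (2.2) follows.

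*Case (C).* Consider the real polynomial
$$
\Phi(w)=\mathbb E[g\,T_wf]=p(1+c_1w+c_2w^2+\cdots).
$$
Beckner's inequality for random signs [2] states that $T_{\mathrm iv}$, for $0<v\le1$, is a contraction from $L^{1+v^2}$ to the space with the conjugate exponent. By Hölder's inequality and $0\le f,g\le1$, we get $|\Phi(\mathrm iv)|\le p^{1/(1+v^2)}$. Squaring and comparing terms of order $v^2$ as $v\to0$ yields $c_1^2-2c_2\le2\ln(1/p)$. Consequently,
$$
\mathbb E[g\,\mathsf Sf]=p(1+\lambda c_1+\lambda^2c_2)\ge p\Big(\tfrac12(1+\lambda c_1)^2+\tfrac12-\lambda^2\ln(1/p)\Big),
$$
which implies (2.2) with $c=1/2$. ∎

The error in (c) is exponentially small in $\ell$. A margin that is only a $1/q$ fraction of each slack's range can therefore absorb it at logarithmic cost, and we show next that such a margin is always available.

## 3 Local Guarantees

We first state the main theorem. Two corollaries then address unscaled uncertainty and binary variables, and a second theorem treats Gaussian uncertainty.

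**3.1 Theorem** (local optimality of simple rules). *Suppose that $\alpha\in[0,1)$, $\tau\in(0,1/2]$, and:*

*(a) Each $\Xi_j$ is compact, and $-\Xi_j\subset\kappa\operatorname{conv}\Xi_j$ for a common $\kappa\ge1$.*

*(b) $\pi$ is a bounded policy that is always feasible at level 1, and its cost $\psi_0(\xi,\pi(\xi))$ stays in an interval of length $\Delta$.*

*Set*
$$
\ell=\ln\frac{2\kappa q}{(1-\alpha)\tau},\tag{3.1}
$$
*let $\lambda$ be as in one of the cases (A)–(D), and put $\sigma=(1-\tau)\lambda$. Then there is a decision rule $F$ of the corresponding type, with the same stage-zero decisions as $\pi$, such that*
$$
\mathcal R_\alpha\big(\psi_k(\sigma\boldsymbol\xi,F(\boldsymbol\xi))\big)\le0,\qquad k=1,\dots,q,\tag{3.2}
$$
$$
\mathcal R_\beta\big(\psi_0(\sigma\boldsymbol\xi,F(\boldsymbol\xi))\big)\le\mathcal R_\beta\big(\psi_0(\boldsymbol\xi,\pi(\boldsymbol\xi))\big)+2\tau\Delta\qquad\forall\beta\in[0,\alpha].\tag{3.3}
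$$

**Proof.** Write $z(\xi)=(\xi,\pi(\xi))$, and let $Z$ be the closed convex hull of $z(\Xi)$. Except for the claim about stage zero, we use only that $Z$ is compact and convex, that $\psi_0$ varies by at most $\Delta$ on $Z$, and that
$$
z(\Xi)\subset Z\subset P:=\{(\xi,x)\mid\xi\in\operatorname{conv}\Xi,\ \psi_k(\xi,x)\le0,\ k=1,\dots,q\}.
$$
Let $\mu=\tau/(2\kappa q)$ and $\theta=e^{-\ell}=(1-\alpha)\mu$.

We first construct a central point. Let $M_k=\max_Z(-\psi_k)$, attained at $z^k$, and let $(\bar\xi,\bar x)$ be the average of $z^1,\dots,z^q$. By (a), $-\bar\xi/\kappa\in\operatorname{conv}\Xi$, so $Z$ contains a point $z'$ with this $\xi$-part. The point
$$
z^0=\frac{(\bar\xi,\bar x)+\kappa z'}{1+\kappa}\in Z
$$
has the form $(0,x^0)$ and satisfies $\psi_k(z^0)\le-M_k/(2\kappa q)$ for all $k\ge1$.

Define $F=(1-\tau)\mathsf S\pi+\tau x^0$. By Proposition 2.1(b), this is a decision rule of the required type. It has the stage-zero decisions of $\pi$ because all points of $Z$ share them. Since each $\psi_k$ is affine, Proposition 2.1(a) gives
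$$
\psi_k(\sigma\xi,F(\xi))=(1-\tau)\,\mathsf S(\psi_k\circ z)(\xi)+\tau\psi_k(z^0),\qquad k=0,1,\dots,q.
$$
For $k\ge1$, the function $-\psi_k\circ z$ takes values in $[0,M_k]$, and $\tau\psi_k(z^0)\le-\mu M_k$. Proposition 2.1(c) therefore yields
$$
\mathbb E\big(\psi_k(\sigma\boldsymbol\xi,F(\boldsymbol\xi))+\mu M_k\big)_+\le\theta M_k.\tag{3.4}
$$
Taking $\gamma=-\mu M_k$ in (2.1) proves (3.2).

For the cost, let $f=\psi_0\circ z$. Choose $\gamma\in[\inf f,\sup f]$ attaining the minimum in (2.1) for $\mathcal R_\beta(f)$. The functions $u=(f-\gamma)_+$ and $v=(f-\gamma)_-$ take values in $[0,\Delta]$, and
$$
(\mathsf Sf-\gamma)_+=(\mathsf Su-\mathsf Sv)_+\le\mathsf Su+(\mathsf Su)_-+(\mathsf Sv)_-.
$$
Thus $\mathbb E(\mathsf Sf-\gamma)_+\le\mathbb Eu+2\theta\Delta$. Since $2\theta/(1-\beta)\le\tau$, it follows that $\mathcal R_\beta(\mathsf Sf)\le\mathcal R_\beta(f)+\tau\Delta$. Together with $\psi_0(z^0)\le\mathcal R_\beta(f)+\Delta$, this proves (3.3). ∎

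With $1-\alpha=\delta/q$, the rule satisfies all constraints simultaneously with probability at least $1-\delta$. Equations hold at every outcome. One may take $\kappa=1$ for symmetric supports, and $\kappa=b$ if each block is uniform on at most $b$ points. The coefficients of the constraints do not enter $\ell$.

In two common situations, the theorem gives a guarantee for the original uncertainty.

**3.2 Corollary** (guarantees at level 1). *Suppose that assumption (a) of Theorem 3.1 holds.*

*(i) Let $\pi^1,\pi^2$ be bounded policies that are always feasible at levels 1 and 2, respectively. Let $\boldsymbol\eta^1,\boldsymbol\eta^2$ be their costs at these levels, each with range at most $\Delta$. If $\varepsilon\in(0,1]$ and $\tau\le\varepsilon/4$, then some rule of order $\lceil3\ell/\varepsilon\rceil$ satisfies (3.2) at level 1. For all $\beta\le\alpha$, its cost has $\beta$-superquantile at most*
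$$
(1-\varepsilon)\mathcal R_\beta(\boldsymbol\eta^1)+\varepsilon\mathcal R_\beta(\boldsymbol\eta^2)+2\tau\Delta.
$$

*(ii) Suppose that the cost is $\langle c,x\rangle$ and the constraints are $Ax\ge h+H\xi$, where $h\ge0$ and $A,H$ are arbitrary. If $F$ is the rule of Theorem 3.1, then $F/\sigma$ satisfies (3.2) at level 1, and its cost obeys the bound in (3.3) multiplied by $1/\sigma$.*

**Proof.** For (i), the policy $(1-\varepsilon)\pi^1+\varepsilon\pi^2$ is always feasible at level $1+\varepsilon$. Apply case (D) of the theorem to the random vector $(1+\varepsilon)\boldsymbol\xi$ with
$$
\lambda=\frac1{(1+\varepsilon)(1-\tau)}\le\frac1{1+\varepsilon/2}\le e^{-\varepsilon/3},
$$
and use the convexity of $\mathcal R_\beta$. For (ii), note that $h+H\xi-AF/\sigma\le(h+\sigma H\xi-AF)/\sigma$. ∎

For demand-covering models as in (ii), separable rules thus lose a factor $O(\ell)$ in cost, for any horizon and any signs in $A$.

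Next, suppose that the decision is $(x,y)$ with $y\in\{0,1\}^m$, and that the bounds $0\le y\le1$ are among the $q$ constraints. As in [29], we prescribe $y=\mathbb H(G(\xi))$, where $\mathbb H$ maps positive components to 1 and the others to 0. Let $B_k$ collect the coefficients in $\psi_k$ of the binary variables with positive stage.

**3.3 Corollary** (mixed-binary rules). *Let $\delta\in(0,1)$, and let $(F,Y)$ be the rule that Theorem 3.1 produces from a mixed-binary policy with $1-\alpha=\delta/q$. Put $\omega=\sqrt{\ln((q+1)/\delta)/2}$. There is $u\in(0,1)^m$ such that $G=Y-u$ satisfies, with probability at least $1-2\delta$,*
$$
\psi_k(\sigma\boldsymbol\xi,F,\mathbb H(G))\le\omega\|B_k\|_2\quad\forall k\ge1,\qquad
\psi_0(\sigma\boldsymbol\xi,F,\mathbb H(G))\le\psi_0(\sigma\boldsymbol\xi,F,Y)+\omega\|B_0\|_2.
$$

**Proof.** We use randomized rounding [27]. Draw $u$ uniformly. With probability at least $1-\delta$, the pair $(F,Y)$ is feasible at $\boldsymbol\xi$. Given such an outcome, the components of $\mathbb H(Y-u)$ are independent with mean $Y$, and those of stage zero equal their means. By Hoeffding's inequality, each of the $q+1$ bounds fails with probability at most $e^{-2\omega^2}=\delta/(q+1)$. Fubini's theorem yields a fixed $u$. ∎

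Binary decisions of stage zero incur no rounding error. Section 4 explains why some allowance is needed for adaptive ones.

For Gaussian uncertainty, the competing policy may be unbounded and may fail with constant probability. A cost target can be included among the constraints.

**3.4 Theorem** (Gaussian uncertainty). *Suppose that the blocks are standard normal variables and that some policy satisfies all $q$ constraints at level 1 with joint probability at least $0.9$. Let $\delta\in(0,1/2)$. Then some affine rule satisfies all constraints with joint probability at least $1-\delta$ at level*
$$
\sigma=\frac1{17\sqrt{\ln(100q)\,\ln(q/\delta)}}.
$$
*Such a rule is obtained from a system of $q$ second-order cone constraints.*

**Proof.** Given in Subsection 7.1. ∎

That system is the classical safe approximation of chance constraints under affine rules [3]. The theorem shows that it is within a logarithmic factor of the fully adaptive, jointly chance-constrained problem.

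## 4 Limits of Decision Rules

We first show that the levels in Theorem 3.1 have the right order, and that superquantiles cannot be replaced by the worst-case risk measure.

**4.1 Proposition** (sharpness). *Let the blocks be $r$ random signs. In each part below, there is an instance with an always feasible policy at level 1 and the stated property.*

*(i) $q=2^r+2r+2$, and every rule of order $d\ge1$ that satisfies (3.2) with $\alpha=1-2^{-r}$ has $\sigma\le2\sqrt{d/r}$. If $d=1$, then $\sigma\le1/r$.*

*(ii) For $r$ a power of two, $q=2r+1$, and every affine rule that is always feasible at level $\sigma$ has $\sigma\le1/\sqrt r$.*

**Proof.** All variables have stage $r$. For (i), take variables $x_v\ge0$, $v\in\{-1,1\}^r$, with $\sum_vx_v=1$ and $\sum_vx_vv=\xi$. The policy that selects $v=\xi$ is always feasible. For this $\alpha$, the superquantile equals the maximum, so a rule $F$ satisfying (3.2) is always feasible. Hence
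$$
\sum_v\mathbb EF_v=1,\qquad \sigma r=\sum_v\big\langle v,\mathbb E[F_v\boldsymbol\xi]\big\rangle.
$$
If $d=1$, nonnegativity gives $\|\mathbb E[F_v\boldsymbol\xi]\|_1\le\mathbb EF_v$, so $\sigma r\le1$.

In general, a polynomial $f$ of degree $d$ in random signs satisfies $\|f\|_{L^2}\le e^d\|f\|_{L^1}$ [25, Theorem 9.22]. For nonzero $F_v$, the density $\phi=F_v/\mathbb EF_v$ therefore has $\operatorname{Ent}\phi\le\ln\mathbb E\phi^2\le2d$. By (2.3), $\|\mathbb E[F_v\boldsymbol\xi]\|_2\le2\sqrt d\,\mathbb EF_v$, and so $\sigma r\le2\sqrt{dr}$.

For (ii), let $h_1,\dots,h_r$ be the rows of a Hadamard matrix, and impose $x_i\ge\pm\langle h_i,\xi\rangle$ and $\sum_ix_i\le r^{3/2}$. The policy $x_i=|\langle h_i,\xi\rangle|$ is always feasible by the Cauchy–Schwarz inequality. An affine rule that is always feasible at level $\sigma$ has
$$
\mathbb EF_i=\tfrac12\big(F_i(h_i)+F_i(-h_i)\big)\ge\sigma r.
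$$
Summing over $i$ gives $\sigma r^2\le r^{3/2}$. ∎

One might hope that richer rules, such as neural networks, remove the need for scaling. The next two results exclude this under standard assumptions. We write $L$ for the encoding length of an instance.

**4.2 Theorem** (hardness near level 1). *Consider instances in which each block is uniform on a finite set, the coefficients of $x$ lie in $\{0,\pm1\}$, feasible decisions and costs lie in $[0,1]$, and recourse is relatively complete at all levels $\sigma\le1$. It is PSPACE-hard to distinguish between these cases:*

*(a) At level 1, some policy is always feasible and has cost 0.*

*(b) For every $\sigma\in[1-1/(100r),1]$ and every policy $\pi$,*
$$
\mathbb E\Big[\mathbf 1\{\pi(\boldsymbol\xi)\text{ is feasible at level }\sigma\}\,\big(1-\psi_0(\sigma\boldsymbol\xi,\pi(\boldsymbol\xi))\big)\Big]\le0.1.
$$

*Under the exponential time hypothesis, the cases cannot be distinguished in time $2^{o(r)}L^{O(1)}$.*

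**Proof.** Given in Subsection 7.2. ∎

In particular, it is PSPACE-hard to decide whether the minimum expected cost of a multistage stochastic linear program is 0 or at least $0.9$.

**4.3 Corollary** (necessity of locality). *Let $\sigma=1$ or $\sigma=1-1/(100r)$. Suppose that every instance in case (a) has a rule, given by Boolean circuits of size polynomial in $L$, that with probability at least $1/2$ is feasible and costs at most $1/2$ at level $\sigma$. Then PSPACE equals the class MA of problems with short certificates verifiable in randomized polynomial time.*

**Proof.** The certificate consists of one circuit per variable, wired only to the blocks that the variable may observe. The verifier estimates the stated probability by sampling. In case (b), that probability is at most $0.2$ for every certificate. ∎

If adaptive binary variables must satisfy the constraints exactly, the hardness persists at *every* level $\sigma\in(0,1]$; see the end of Subsection 7.2.

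## 5 Training Algorithm

The rule in Theorem 3.1 is built from an unknown optimal policy. We now compute a comparable rule from a single linear program, which is a training problem with empirical risk constraints in the spirit of [29].

Assume that the data are rational, each block is uniform on a finite list, and the polyhedron $P$ from the proof of Theorem 3.1 is bounded. Let $\Delta_P$ be the range of $\psi_0$ on $P$, and let $\delta,\varepsilon<1/2$ be reciprocals of positive integers. Set $\kappa=L$ and $1-\alpha=\delta/(4q)$, and use one of two settings:

- **(I)** $\tau=\delta/2$, $d=1$, and $\lambda=1/\lceil2\ell\rceil$.
- **(II)** $\tau=\min\{\delta,\varepsilon\}/2$, $d=\lceil2\ell/\varepsilon\rceil$, and $\lambda=(1-\varepsilon)/(1-\tau)$.

The quantities $\ell,\mu,\theta,\sigma$ are defined as in Theorem 3.1 and its proof. Setting (I) is an instance of case (B). Setting (II) is an instance of case (D), because $\lambda\le1-\varepsilon/2$.

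Let $\varphi(\xi)\in\{0,1\}^N$ list the indicators of the events $\{\xi_J=a\}$, over all sets $J$ of at most $d$ blocks and all their outcomes $a$. Then $N\le(L+1)^d$. We parameterize $F=W\varphi$, where row $i$ of $W$ vanishes on indicators involving a block after $t(i)$. We can then write
$$
-\psi_k(\sigma\xi,F(\xi))=\langle w_k,\varphi(\xi)\rangle.
$$
Here $w_k$ is the affine function of $W$ obtained by assigning the constant term to $J=\emptyset$ and the term in $\xi_j$ to $J=\{j\}$.

**Training Algorithm.**

**Step 1.** Compute $M_k=\max_P(-\psi_k)$ for $k=1,\dots,q$.

**Step 2.** Draw independent training points $\xi^1,\dots,\xi^s$, where $s$ is a sufficiently large polynomial in $2^dN/\theta$.

**Step 3.** Minimize $\mathbb E\,\psi_0(\sigma\boldsymbol\xi,W\varphi(\boldsymbol\xi))$ over $W$ subject to
$$
\|w_k\|_\infty\le2^dM_k,\qquad\frac1s\sum_{i=1}^s\big(\mu M_k-\langle w_k,\varphi(\xi^i)\rangle\big)_+\le2\theta M_k,\qquad k=1,\dots,q.
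$$

**5.1 Theorem** (training guarantees). *Suppose that an always feasible policy exists at level 1, and let $\mathfrak m$ be the least expected cost of such policies. With probability at least $0.99$, the algorithm returns a rule that, at level $\sigma$, is feasible with probability at least $1-\delta$ and has expected cost at most $\mathfrak m+\delta\Delta_P$. Moreover:*

*(i) In setting (I), the rule is separable, $1/\sigma=O(\log(L/\delta))$, and the running time is polynomial in $L/\delta$.*

*(ii) In setting (II), $\sigma=1-\varepsilon$ and the running time is $L^{O(\varepsilon^{-1}\log(L/(\varepsilon\delta)))}$.*

**Proof.** Consider the functions $(\mu-\langle w,\varphi\rangle)_+$ with $\|w\|_\infty\le2^d$. They take values in $[0,1+2^dN]$. A grid on $w$ with mesh at most $\theta/(4N)$ approximates them uniformly within $\theta/4$ and has $(2^dN/\theta)^{O(N)}$ points. By Hoeffding's inequality and a union bound, with probability at least $0.99$ all their sample averages are within $\theta$ of their expectations. We condition on this event.

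Apply the proof of Theorem 3.1 to an optimal policy, with $Z=P$, and represent the resulting rule by its orthogonal components. The entries of $w_k$ are then values of the orthogonal components of the $k$th slack. They are bounded by $2^dM_k$, since $|f_J|\le2^{|J|}\sup|f|$. By (3.4), the rule also satisfies the sample constraint. Its expected cost is at most $\mathfrak m+\delta\Delta_P$.

Step 3 is therefore feasible. It has a minimizer, because boundedness of $P$ makes the mapping $W\mapsto(w_1,\dots,w_q)$ injective. For a minimizer, $M_k=0$ implies $w_k=0$, so constraint $k$ always holds. If $M_k>0$, then
$$
\mathbb E\big(\mu M_k-\langle w_k,\varphi\rangle\big)_+\le3\theta M_k.
$$
By Markov's inequality, constraint $k$ fails with probability at most $3\theta/\mu\le\delta/q$.

Finally, Step 3 is a linear program of size polynomial in $L$ and $2^dN/\theta$. Since $1/\theta=8Lq^2/(\delta\tau)$, the running times follow. ∎

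For fixed $\varepsilon$, the time in (ii) is quasi-polynomial in the horizon, the state dimension, and $1/\delta$ together. The exponential dependence on $1/\varepsilon$ is necessary. To see this, append the constraint $\psi_0\le0$ to the instances of Theorem 4.2 and take $\varepsilon=1/(100r)$. A method that trains and evaluates such rules in time $2^{o(1/\varepsilon)}L^{O(1)}$ would then contradict the randomized exponential time hypothesis.

## 6 Conclusions

Locality and risk constraints, the two ideas in [29], suffice to justify simple rules in multistage linear problems, and neither can be dropped. Without locality, even rough approximation is PSPACE-hard. With worst-case constraints, affine rules can lose a polynomial factor. With both, separable rules lose a logarithmic factor, and rules of logarithmic order lose arbitrarily little.

Our results require independent blocks and affine constraints, so they do not cover the general nonlinear models of [29]. Two questions remain open. We do not know whether order $d$ always achieves a level of order $\sqrt{d/\log q}$ for random signs when $2<d\ll\log q$. We also do not know whether level $1-\varepsilon$ can be reached in polynomial time for fixed $\varepsilon$.

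## 7 Supplementary Material

### 7.1 Proof of Theorem 3.4

Let $\gamma_r$ be the standard Gaussian measure. We use Talagrand's inequality in its triangular form [7, 34]: if $\gamma_r(E)>0$, there is a Borel mapping $T$, with $T_j$ depending only on $\xi_1,\dots,\xi_j$, such that $T(\boldsymbol\xi)$ has law $\gamma_r(\,\cdot\mid E)$ and
$$
\mathbb E\|T(\boldsymbol\xi)-\boldsymbol\xi\|_2^2\le2\ln\big(1/\gamma_r(E)\big).
$$

Let $\pi$ be the given policy, $z(\xi)=(\xi,\pi(\xi))$, and $s_k=-\psi_k\circ z$. Put $\nu=1/(100q)$ and $w=\sqrt{2\ln(1/\nu)}\ge3$.

*Truncation.* Choose a Borel set $E_0$ with $\gamma_r(E_0)\ge0.895$ on which $z$ is bounded and feasible. Define
$$
M_k=\inf\{t\ge0\mid\gamma_r(E_0\cap\{s_k>t\})\le\nu\}.
$$
The set $E_k=E_0\cap\{s_k\ge M_k\}$ has measure at least $\nu$. The set $E=E_0\cap\{s_k\le M_k\ \forall k\}$ has measure at least $0.885$. Let $\boldsymbol\eta=T(\boldsymbol\xi)$ for this $E$. Then $\mathbb E\|\boldsymbol\eta-\boldsymbol\xi\|_2^2\le1/4$.

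*Linear part.* Set $\Gamma=\mathbb E[\boldsymbol\eta\boldsymbol\xi^\top]$ and $\Lambda=\mathbb E[\pi(\boldsymbol\eta)\boldsymbol\xi^\top]$. The Cauchy–Schwarz inequality gives $\|\mathbb E\boldsymbol\eta\|_2\le1/2$ and $\|\Gamma-I\|\le1/2$ in operator norm. Hence $\|\Gamma^{-1}\|\le2$.

Since $T$ is triangular, $\Gamma$ is lower triangular and row $i$ of $\Lambda$ vanishes after column $t(i)$. The same then holds for row $i$ of $\Lambda\Gamma^{-1}$.

Let $m_k=\mathbb Es_k(\boldsymbol\eta)$ and $g_k=\mathbb E[s_k(\boldsymbol\eta)\boldsymbol\xi]$. If $m_k=0$, then $g_k=0$. Otherwise, (2.3) gives
$$
\|g_k\|_2\le m_k\sqrt{2\ln(M_k/m_k)}\le\sqrt2\,w\,(m_k+\nu^2M_k).\tag{7.1}
$$
The second inequality is immediate if $m_k\ge\nu^2M_k$. If not, it follows because $t\mapsto t\sqrt{\ln(M_k/t)}$ increases on $(0,M_k/\sqrt e)$.

*Central point.* Let $Z$ be the closed convex hull of $z(E_0)$. It is compact, and its points satisfy all constraints. Its projection onto $\xi$ contains the unit ball. Indeed, otherwise $E_0$ would lie in a half-space $\{\langle u,\xi\rangle\le1\}$ with $\|u\|_2=1$, which has measure less than $0.85$.

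Let $z^k=\mathbb E[z(\boldsymbol\xi)\mid E_k]\in Z$. Then $-\psi_k(z^k)\ge M_k$, and by (2.3) the $\xi$-part of $z^k$ has norm at most $w$. Consider the convex combination
$$
z^0=\frac13\mathbb Ez(\boldsymbol\eta)+\frac1{3wq}\sum_{k=1}^qz^k+\Big(\frac23-\frac1{3w}\Big)z',\qquad z'\in Z.
$$
The first two terms together have a $\xi$-part of norm at most $1/2$, and the last weight is at least $5/9$. We can thus choose $z'$ so that $z^0=(0,x^0)$. Since $\nu^2\le1/(wq)$, the number $b_k=-\psi_k(z^0)$ satisfies
$$
b_k\ge\tfrac13(m_k+\nu^2M_k).\tag{7.2}
$$

*The rule.* Define $F(\xi)=x^0+\sigma\Lambda\Gamma^{-1}\xi$. This is an affine policy, and
$$
-\psi_k(\sigma\xi,F(\xi))=b_k+\langle a_k,\xi\rangle,\qquad a_k=\sigma\Gamma^{-\top}g_k.
$$
By (7.1) and (7.2),
$$
\|a_k\|_2\le6\sqrt2\,w\sigma b_k=12\sigma\sqrt{\ln(100q)}\,b_k.
$$
As $12\sqrt2<17$, we obtain
$$
\sqrt{2\ln(q/\delta)}\,\|a_k\|_2\le b_k,\qquad k=1,\dots,q.
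$$
For an arbitrary affine rule, the slack coefficients $a_k,b_k$ depend affinely on the rule, so these are second-order cone constraints. Any rule satisfying them violates each original constraint with probability at most $\delta/q$. ∎

### 7.2 Proof of Theorem 4.2

A sum-check verifier must remember many random symbols, but only a few field elements chosen by the prover. We let the uncertainty store the former and a flow store the latter.

**Step 1: from programs to linear problems.** Let $p$ be prime, and let the *symbols* $\boldsymbol a_1,\dots,\boldsymbol a_r$ be independent and uniform in $\mathbb F_p$. A *program* is a layered directed multigraph with one source and with last layer $\{\text{accept},\text{reject}\}$. The steps between consecutive layers have nondecreasing stages, and each is of one of two kinds:

- In a *choice step*, every node has at least one outgoing arc.
- In a *reading step*, every node has one outgoing arc for each label $a\in\mathbb F_p$. The step has an index $j$ no larger than its stage.

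A *strategy* traverses the program. At choice steps it selects an arc, possibly at random, knowing the symbols up to the current stage. At reading steps it follows the label $\boldsymbol a_j$. Let $R$ be the number of reading steps.

Define blocks in $\mathbb R^p$ by $\boldsymbol\xi_{j,a}=\mathbf 1\{\boldsymbol a_j=a\}-1/p$. Introduce a nonnegative flow variable for each arc, with the stage of its step. Require one unit to leave the source, and impose conservation at intermediate nodes. For each reading step with index $j$ and each $a\in\mathbb F_p$, require
$$
\text{total flow on arcs of this step labeled }a=\tfrac1p+\xi_{j,a}.\tag{7.3}
$$
The cost is the flow into reject.

At level $\sigma\le1$, the right-hand sides in (7.3) form a probability vector with mass at least $\sigma$ on $\boldsymbol a_j$. Any partial flow can be continued through a reading step by splitting in these proportions, so recourse is relatively complete. A deterministic strategy that always accepts gives an always feasible policy of cost 0 at level 1.

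Conversely, let $\pi$ be any policy. Consider the random walk that leaves each node along arc $e$ with probability proportional to $\pi_e(\boldsymbol\xi)_+$, using a fixed arc if all these numbers vanish. Consider also the strategy that uses these probabilities at choice steps but follows the correct labels at reading steps. It is admissible because $\pi$ is nonanticipative. Couple the two until the walk first takes a wrong label.

Given an outcome at which $\pi$ is feasible, the walk uses each arc with probability equal to its flow. It therefore accepts with probability one minus the cost, and it takes some wrong label with probability at most $R(1-\sigma)$. Hence
$$
\mathbb E\big[\mathbf 1\{\text{feasible}\}(1-\text{cost})\big]\le\operatorname{prob}\{\text{the strategy accepts}\}+R(1-\sigma).\tag{7.4}
$$

**Step 2: a program for quantified formulas.** We follow the protocol of [32]. Consider a formula $Q_1u_1\cdots Q_mu_m\,\Psi$, where $\Psi$ is a conjunction of clauses with at most three literals and every variable occurs at most three times. Deciding such formulas is PSPACE-complete. The occurrence bound is obtained by adding innermost existential copies of each variable, linked to it by a cycle of implications.

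Represent negation by $1-u_i$, and let
$$
f^\Psi=\prod_{\text{clauses }C}\Big(1-\prod_{l\in C}(1-l)\Big).
$$
This polynomial agrees with $\Psi$ on $\{0,1\}^m$ and has degree at most three in each variable. Writing $f^0,f^1$ for the restrictions of $f$ to $u_i=0,1$, define
$$
\forall_if=f^0f^1,\qquad\exists_if=1-(1-f^0)(1-f^1),\qquad\mathsf L_if=(1-u_i)f^0+u_if^1.
$$
Let $O_1,\dots,O_r$ be the sequence
$$
Q_1,\mathsf L_1,\ Q_2,\mathsf L_1,\mathsf L_2,\ \dots,\ Q_m,\mathsf L_1,\dots,\mathsf L_m.
$$
Set $f_r=f^\Psi$ and $f_{t-1}=O_tf_t$. Quantifiers are applied only to multilinear polynomials, so every $f_t$ has degree at most three in each variable. The constant $f_0$ is the truth value of the formula.

The program has $r$ rounds. The *current value* of a variable is the symbol of the latest completed round whose operator acted on it. The index of this symbol is known in advance. Before round $t$, the node stores a claim $v\in\mathbb F_p$ about $f_{t-1}$ at the current values. Initially $v=1$. If $O_t$ acts on $u_i$, the round is as follows:

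1. At stage $t-1$, choose a univariate polynomial $g$ of degree at most three.
2. Test whether the formula for $O_t$, with $g(0),g(1)$ in place of $f^0,f^1$, gives $v$. For $O_t=\mathsf L_i$, this takes one reading step for the current value of $u_i$. Failure leads to a chain of nodes ending in reject.
3. At stage $t$, read $\boldsymbol a_t$ and replace the claim by $g(\boldsymbol a_t)$.

After the last round, the program evaluates $f^\Psi$ at the current values and accepts if the result equals the claim. It does so literal by literal, storing the claim and two running products.

A node stores at most five field elements, so the program has size polynomial in $m$ and $p$. It has $R\le2r+3m\le5r$ reading steps.

If the formula is true, the strategy that takes $g$ to be the restriction of $f_t$ to $u_i$, with the other variables at their current values, always accepts.

If the formula is false, the first claim is false. When a claim is false and $g$ passes the test, $g$ differs from the true restriction. It was chosen before $\boldsymbol a_t$ was revealed, so the next claim is true with probability at most $3/p$. Acceptance requires a true final claim. Thus every strategy accepts with probability at most $3r/p$.

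Choose a prime $p\in[60r,120r]$. For $1-\sigma\le1/(100r)$, the right-hand side of (7.4) is then at most $1/20+1/20$. This proves PSPACE-hardness.

**Step 3: a linear number of stages.** By the sparsification lemma [20] and the copying above, the exponential time hypothesis excludes time $2^{o(m)}$ for satisfiability of the formulas $\Psi$ in Step 2.

Take $r=2m$, reveal $\boldsymbol a_1,\dots,\boldsymbol a_m$, and replace $f^\Psi$ by
$$
f^\Psi\prod_{i=1}^m(1-u_i+\boldsymbol a_iu_i).
$$
Run $m$ rounds with the operators $f\mapsto f^0+f^1$, one for each variable. Use the remaining $m$ symbols, polynomials $g$ of degree at most four, and the initial claim 0.

The correct initial value is $\sum_{u\in\{0,1\}^m}\Psi(u)\prod_i\boldsymbol a_i^{u_i}$. If $\Psi$ is unsatisfiable, this is zero, so some strategy always accepts. Otherwise it is a nonzero multilinear polynomial in the first $m$ symbols, and it vanishes with probability at most $m/p$. Every strategy then accepts with probability at most $m/p+4m/p\le3r/p$.

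The program again has polynomial size, and $R\le6m\le5r$. With $p$ as before, cases (a) and (b) correspond to unsatisfiable and satisfiable formulas. Distinguishing them in time $2^{o(r)}L^{O(1)}$ would decide satisfiability in time $2^{o(m)}$. ∎

To obtain the claim about binary variables in Section 4, add binary variables $y_{j,a}$ of stage $j$ with $y_{j,a}\ge\xi_{j,a}$ and $\sum_ay_{j,a}=1$. At every level $\sigma\in(0,1]$, these constraints force $y_{j,a}=\mathbf 1\{\boldsymbol a_j=a\}$. Using $y_{j,a}$ as the right-hand side of (7.3) makes the instance independent of $\sigma$.
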